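\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ma}{\mathbb P}
\newcommand{\Cu}{\mathscr C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\Prob}{\mathbf P}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\p}{\partial}
\newcommand{\oN}{^{\otimes N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\trB}{\tr_{\cB}}

\title{The Schr\"odinger problem for quantum particles}
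\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a large deviation principle for the macroscopic history of many independent quantum particles in a heat bath. Each particle has a position and finitely many internal levels, so a history is a curve of matrix-valued probability measures. Every observer who can read macroscopic states without disturbing them sees a given history with at least a certain exponentially small probability, and a suitable observer attains this bound. In the limit of frequent weak collisions we compute the exponent. Under detailed balance it is, up to boundary terms, the dynamical Schr\"odinger action built on the Carlen-Maas transport distance. Hence non-commutative Schr\"odinger bridges are most likely evolutions, and the distance is the exponential cost of a fast fluctuation. This gives a microscopic derivation of the entropic gradient structure of Lindblad equations, and of the logarithmic mean in discrete optimal transport.
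\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\emph{Optimal transport} and \emph{large deviations} meet in a question asked by Schr\"odinger \cite{Sch}. A cloud of $N\gg1$ independent Brownian particles is found in two unexpected configurations at times $0$ and $T$; how did it most probably get from one to the other? Two functionals are involved in the answer. The first is the rate function of Dawson and Gärtner \cite{DG},
\begin{equation}\label{eq:DG}
\Prob(\text{the cloud follows }\rho)\asymp e^{-N\cI(\rho)},\qquad
\cI(\rho)=E(\rho_0)+\frac14\int_0^T\|\p_t\rho-\Delta\rho\|^2_{\rho_t}\,\rd t,
\end{equation}
where $E$ is the Boltzmann entropy and $\|\cdot\|_\rho$ is the tangent norm of the quadratic Wasserstein distance. The second is the Schr\"odinger action
\begin{equation}\label{eq:action}
\frac12\int_0^1\|\p_t\rho\|_{\rho_t}^2\,\rd t+\frac{\eps^2}2\int_0^1F(\rho_t)\,\rd t,
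\end{equation}
where $F$ is the Fisher information. For $T=\eps$ they agree up to scaling and boundary terms, cf. \cite{Fo,Leo,CGP}. This is why the minimizers of \eqref{eq:action} answer Schr\"odinger's question. It is also why the Wasserstein distance is singled out among the many metrics that make the heat equation a gradient flow \cite{ADPZ,EMR}.

The action \eqref{eq:action} makes sense whenever a metric and an entropy are given \cite{Leg,MTV}, and it has been carried over to non-commutative spaces. Monsaingeon and Vorotnikov \cite{MV} studied it on the space of matrix-valued probability measures, with a Fisher-Rao metric and an entropy inherited from classical Gaussian distributions. Becker and Li \cite{BL} considered it for the transport distance between density matrices due to Carlen and Maas \cite{CM14,CM17,CM20} and to Mittnenzweig and Mielke \cite{MM}; see \cite{CGT,Wi} for versions of that distance with a space variable or in infinite dimensions. The other half of the classical picture has been missing. The Carlen-Maas distance was designed to make Lindblad equations gradient flows of the relative entropy, and to our knowledge neither the distance nor its Schr\"odinger action has been obtained from the fluctuations of quantum particles. The commutative case even speaks against such a derivation. There the distance reduces to the discrete one of \cite{Maas,Mie}, based on the logarithmic mean, whereas independent classical Markov chains produce a different, non-quadratic rate function \cite{MPR}.

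A quantum version of \eqref{eq:DG} faces two obstacles. First, quantum particles have no trajectories. A history has a probability only once it is measured, and measurements add fluctuations of their own. Second, the classical argument rests on gluing two-time couplings into a process, and quantum couplings cannot be glued.
\\

Our first contribution is a large deviation principle in discrete time that overcomes both obstacles (Theorem~\ref{th:discrete}). We use the repeated interaction model of a heat bath \cite{AP}, in which each particle meets a fresh bath unit at every time step. An observer may operate on the colliding pairs in any way, and may keep a quantum memory. We only require that, on many copies of a state, it reads that state correctly and asymptotically leaves it intact. Every such observer records a given history with probability at least $e^{-N\cI_n+o(N)}$, where $\cI_n$ is a sum of relative entropies of two-time couplings, although these couplings need not come from any joint state. We then construct an observer for which this bound is attained.

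Our second contribution is the limit of frequent weak collisions (Theorems~\ref{th:gamma} and~\ref{th:main}). For curves $G$ of matrix-valued probability measures on a torus we obtain the rate function
$$
\cI(G)=E(G_0)+\frac14\int_0^T\|\p_tG-\cL^*G\|^2_{G_t}\,\rd t .
$$
Here $E$ is the von Neumann relative entropy and $\cL$ is the sum of the Laplacian and a Lindblad generator. Under detailed balance $\|\cdot\|_G$ is exactly the Carlen-Maas norm, and every Lindblad generator with detailed balance is covered. Schr\"odinger's question can then be answered (Theorem~\ref{th:schro}): conditioned on its endpoints, the recorded history concentrates on the minimizers of \eqref{eq:action}. In the short-time limit one recovers the transport distance from probabilities. We use the state space of \cite{MV}, but the metric that comes out is the transport metric and not the Fisher-Rao one. A mobility of Bures type appears only for very cold baths, cf. Remark~\ref{rk:cold}.

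Our way of assigning an exponent to a quantum event is that of the quantum Stein and Sanov theorems \cite{HP,ON,BDK}, which concern a single time. In that static setting Hayashi \cite{Ha} showed that the Kubo-Mori metric governs the best error exponents of consistent estimators. We borrow gentle tomography \cite{BHL} and a lemma of Datta and Renner \cite{DR} from quantum information theory. Other notions of quantum Schr\"odinger bridge rest on multiplicative transformations of channels \cite{GP} or on the classical statistics of measurements in fixed bases \cite{MSG}, and large deviations of unravelled quantum trajectories are studied in \cite{CJG}. These works do not lead to the transport metric. Two features of our setting should be kept in mind: the limit $N\to\infty$ is taken before the time step goes to zero, and the optimal observer uses the bath units currently in contact with the particles.
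\\

The paper is organized as follows. Section~\ref{sec:not} collects the notation, and Section~\ref{sec:prel} introduces the model, the distance and the Schr\"odinger problem. Section~\ref{sec:obs} treats observers in discrete time. The $\Gamma$-limit is computed in Section~\ref{sec:gamma}, and the main results are assembled in Section~\ref{sec:main}. Three matrix lemmas are proved in Appendix~\ref{sec:app}.

\section{Notations and conventions}\label{sec:not}

\begin{itemize}
\item $\Omega=(\R/\Z)^m$ with $m\ge0$. For $m=0$ it is a single point.
\item $\Ma$ is the set of measures $G$ on $\Omega$ with values in positive-semidefinite $d\times d$ matrices and $\tr G(\Omega)=1$. It is compact for the weak-$*$ topology, for which we fix a metric. We identify $g\,\rd x$ with $g$.
\item $\Cu=C([0,T];\Ma)$, with uniform convergence.
\item \emph{Test functions} $A$, on $\Omega$ or on $[0,T]\times\Omega$, are smooth with Hermitian $d\times d$ values. We write $\langle G,A\rangle=\int_\Omega\tr(A\,\rd G)$.
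\item An \emph{algebra} consists of all block-diagonal matrices with given block sizes. A \emph{state} is a positive-semidefinite element of unit trace, and is \emph{faithful} if invertible. A \emph{channel} is a completely positive trace-preserving map. Identity factors in tensor products are omitted, and $\trB$ is the partial trace over the factor $\cB$.
\item $\|X\|$, $|X|_1$, $|X|_2$ are the operator, trace and Frobenius norms. We will use
\begin{equation}\label{eq:12}
|\phi\phi^*-\psi\psi^*|_1\le(|\phi|_2+|\psi|_2)\,|\phi-\psi|_2 .
\end{equation}
\item For sequences indexed by $N$, $X\approx X'$ means $|X-X'|_1\to0$ as $N\to\infty$.
\item $\overline X=\frac1N\sum_{a=1}^NX^{(a)}$ is the average of the copies of $X$ in an $N$-fold tensor product. If $X$ is Hermitian, then in the state $Q\oN$ this average has mean $\tr QX$ and variance at most $\|X\|^2/N$.
\item $S(Q\|R)=\tr Q(\log Q-\log R)$ is the relative entropy.
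\item For $R\ge0$ we set $J_RX=\int_0^1R^sXR^{1-s}\,\rd s$. If $R>0$, this is the differential of $\exp$ at $\log R$. H\"older's inequality gives
\begin{equation}\label{eq:Jbound}
|\tr(XJ_RX')|\le\|X\|\,\|X'\|\tr R .
\end{equation}
For Hermitian $X$, the map $R\mapsto\tr(XJ_RX)$ is non-negative, continuous and $1$-homogeneous, and it is concave by Lieb's theorem \cite{Lieb}.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{The collision model}

We fix a faithful state $\sigma\in\C^{d\times d}$, a faithful state $\beta_0\in\C^{d'\times d'}$, and a Hermitian $H\in\C^{d\times d}\otimes\C^{d'\times d'}$. We assume that $H$ is centered: the partial trace of $\beta_0H$ over $\C^{d'}$ vanishes. We say that \emph{detailed balance} holds if $[H,\sigma\otimes\beta_0]=0$. This means that collisions conserve the energy for which $\sigma\otimes\beta_0$ is the Gibbs state. It will be assumed only where stated.

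For an integer $n\ge2T$ put $h=T/n$, $t_k=kh$ and $L=\lfloor(2h)^{-1/2}\rfloor$. Let $\Omega_h\subset\Omega$ be the lattice of mesh $1/L$ and $\lambda_h$ its uniform probability measure. A \emph{particle} is described by the algebra $\cA$ of functions $\Omega_h\to\C^{d\times d}$, whose states are the elements of $\Ma$ carried by $\Omega_h$. It starts in the state $\sigma_h=\sigma\lambda_h$. A \emph{bath unit} carries a classical kick $\xi\in\{-1,1\}^m$ and a quantum part. Its algebra $\cB$ consists of the functions $\{-1,1\}^m\to\C^{d'\times d'}$, and its state is $\beta=2^{-m}\beta_0$. A \emph{collision} moves the particle by $\xi/L$ and applies $u=e^{-\ri\sqrt hH}$. It is given by a unitary $U$ with
$$
(U^*XU)(x,\xi)=u^*X(x+\xi/L,\xi)\,u,\qquad X\in\cA\otimes\cB .
$$
If a pair is in the state $Q\in\cA\otimes\cB$, the states of the particle before and after the collision are
$$
Q^-=\trB Q,\qquad Q^+=\trB(UQU^*).
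$$

On smooth functions $X:\Omega\to\C^{d\times d}\otimes\cB$ consider the derivation
$$
\cD X=\sqrt2\,\xi\cdot\nabla X+\ri[H,X].
$$
It preserves hermiticity and is skew-symmetric in $L^2$. For $\C^{d\times d}$-valued $A$ and $g$, the centering of $H$ and $\xi$ gives
\begin{equation}\label{eq:center}
\trB(\beta\,\cD A)=0,\qquad\trB\cD(g\otimes\beta)=0 .
\end{equation}
The generator of the model and its adjoint are
$$
\cL A=\tfrac12\trB(\beta\,\cD^2A)=\Delta A-\tfrac12\trB\big(\beta[H,[H,A]]\big),\qquad
\cL^*g=\tfrac12\trB\cD^2(g\otimes\beta).
$$
We call $\p_tG=\cL^*G$ the \emph{heat flow}. Its spatially constant solution $\sigma_t=e^{t\cL^*}\sigma$ is positive-definite. Indeed, on constants $\cL^*$ is the sum of a positive map and of $g\mapsto-wg-gw$ with $w=\frac12\trB(\beta H^2)$, whence $\sigma_t\ge e^{-tw}\sigma e^{-tw}$.

\begin{lem}\label{lem:taylor}
Let $A,g:\Omega\to\C^{d\times d}$ and $Y:\Omega\to\C^{d\times d}\otimes\cB$ be smooth, with $\trB Y=0$. Then, uniformly on $\Omega_h$ and for $A,g,Y$ bounded in $C^3$,
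\begin{gather}
U^*AU-A=\sqrt h\,\cD A+O(h),\qquad\trB\big(\beta(U^*AU-A)\big)=h\cL A+O(h^{3/2}),\label{eq:t1}\\
(g\otimes\beta+\sqrt h\,Y)^+=g+h(\cL^*g-\trB\cD Y)+O(h^{3/2}).\label{eq:t2}
\end{gather}
\end{lem}
\begin{proof}
We have $e_h:=1/L-\sqrt{2h}=O(h)$. By Taylor's formula,
$$
U^*XU=X+\sqrt h\,\cD X+e_h\,\xi\cdot\nabla X+\tfrac h2\cD^2X+O(h^{3/2}),
$$
and the same holds for $UXU^*$ with the signs of the two first-order terms reversed. It remains to use \eqref{eq:center} and the fact that $\xi$ has mean zero.
\end{proof}

\subsection{The transport distance}

For $G=g\gamma\in\Ma$, with $\gamma$ a scalar measure, and a test function $A$ we set
\begin{equation}\label{eq:K}
K(G,A)=\frac12\int_\Omega\tr\big(\cD A\;J_{g\otimes\beta}\,\cD A\big)\,\rd\gamma .
\end{equation}
By homogeneity this does not depend on $\gamma$, and $0\le K(G,A)\le\frac12\sup\|\cD A\|^2$. The map $G\mapsto K(G,A)$ is concave. It is also upper semicontinuous, by Reshetnyak's theorem \cite[Thm.~2.38]{AFP} applied to a large multiple of $\tr g$ minus the integrand.

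A curve $G\in\Cu$ defines two linear forms on time-dependent test functions,
$$
(\p_tG)(A)=\langle G_T,A_T\rangle-\langle G_0,A_0\rangle-\int_0^T\langle G_t,\p_tA_t\rangle\,\rd t,
\qquad(\cL^*G)(A)=\int_0^T\langle G_t,\cL A_t\rangle\,\rd t .
$$
For $\zeta=\p_tG$ and $\zeta=\p_tG-\cL^*G$ we define the Benamou-Brenier action in its usual dual form,
\begin{equation}\label{eq:dual}
\int_0^T\|\zeta\|^2_{G_t}\,\rd t:=\sup_A\Big\{2\zeta(A)-\int_0^TK(G_t,A_t)\,\rd t\Big\}\in[0,\infty].
\end{equation}
In both cases this is a convex, lower semicontinuous function of $G\in\Cu$.

\begin{defi}[Transport distance]
For $G_0,G_1\in\Ma$, $W^2(G_0,G_1)\in[0,\infty]$ is the infimum of $\int_0^1\|\p_tG\|^2_{G_t}\rd t$ over the curves in $C([0,1];\Ma)$ joining $G_0$ to $G_1$.
\end{defi}

For $d=1$ this is the quadratic Wasserstein distance. By the next statement, for $m=0$ and under detailed balance it is the distance of \cite{CM17,MM}.

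\begin{prop}\label{prop:CM}
Under detailed balance there are finitely many $V_j\in\C^{d\times d}$, $\omega_j\in\R$ and an involution $j\mapsto j^*$ with
\begin{equation}\label{eq:Vj}
V_{j^*}=V_j^*,\qquad\omega_{j^*}=-\omega_j,\qquad\sigma V_j\sigma^{-1}=e^{-\omega_j}V_j,
\end{equation}
such that
\begin{align*}
\cL A&=\Delta A+\sum_je^{-\omega_j/2}\big(V_j^*[A,V_j]+[V_j^*,A]V_j\big),\\
K(G,A)&=\int_\Omega\Big(\sum_{i=1}^m\tr(\p_{x_i}A\,J_g\,\p_{x_i}A)
+\sum_j\int_0^1e^{(s-\frac12)\omega_j}\tr\big([V_j,A]^*g^s[V_j,A]g^{1-s}\big)\rd s\Big)\rd\gamma .
\end{align*}
Conversely, every family satisfying \eqref{eq:Vj} arises from some $\beta_0$ and $H$ with detailed balance.
\end{prop}
\begin{proof}
Equip $\{B:\tr\beta_0B=0\}$ with the scalar product $\tr(B^*\beta_0^{1/2}B'\beta_0^{1/2})$. The map $B\mapsto\beta_0B\beta_0^{-1}$ is positive-definite on this space, and the antiunitary map $B\mapsto B^*$ inverts its eigenvalues. So there is a basis $(B_j)$, closed under adjoints, with $\beta_0B_j\beta_0^{-1}=e^{\omega_j}B_j$ and
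\begin{equation}\label{eq:Bj}
\tr(B_j^*\beta_0^sB_k\beta_0^{1-s})=2\delta_{jk}e^{(s-\frac12)\omega_j}.
\end{equation}
Since $H$ is centered, $H=\sum_jV_j\otimes B_j$. Hermiticity and detailed balance amount to \eqref{eq:Vj}. Both formulas follow from \eqref{eq:Bj}, the terms odd in $\xi$ having mean zero.

For the converse, take one qubit for each orbit $\{j,j^*\}$, in a state proportional to $\operatorname{diag}(e^{\omega_j},1)$. On it let $B_j$ be a positive multiple of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $B_{j^*}=B_j^*$ if $j\ne j^*$, and let $B_j$ be a positive multiple of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ if $j=j^*$. The multiples can be chosen so that \eqref{eq:Bj} holds, and we set $H=\sum_jV_j\otimes B_j$.
\end{proof}

By Alicki's theorem \cite{Ali,CM17}, the sum over $j$ in the formula for $\cL$ is the general generator of a quantum Markov semigroup on $\C^{d\times d}$ that is self-adjoint for the scalar product $\tr(\sigma A^*B)$.

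\subsection{The entropy and the Schr\"odinger problem}

The entropy of $G\in\Ma$ is $E(G)=\int_\Omega\tr g(\log g-\log\sigma)\,\rd x$ if $G=g\,\rd x$, and $+\infty$ otherwise. The Fisher information is the squared speed of the heat flow,
$$
F(G)=\sup_A\big\{2\langle G,\cL A\rangle-K(G,A)\big\}.
$$
Both are non-negative, convex and lower semicontinuous. Our rate function will be
\begin{equation}\label{eq:I}
\cI(G)=E(G_0)+\frac14\int_0^T\|\p_tG-\cL^*G\|^2_{G_t}\,\rd t,\qquad G\in\Cu .
\end{equation}

\begin{defi}[Schr\"odinger problem]
For $\eps>0$ and $G_0,G_1\in\Ma$ we set
$$
\mathfrak S_\eps(G_0,G_1)=\inf\Big\{\frac12\int_0^1\|\p_tG\|^2_{G_t}\rd t+\frac{\eps^2}2\int_0^1F(G_t)\,\rd t\Big\},
$$
over the curves in $C([0,1];\Ma)$ joining $G_0$ to $G_1$. Minimizers of finite cost are called \emph{Schr\"odinger bridges}.
\end{defi}

Call a curve \emph{regular} if it has a positive-definite density $g$ which is continuous on $[0,T]\times\Omega$ together with all its space derivatives. Given $G\in\Cu$ and a smooth mollifier $\varphi_\delta$ on $\Omega$, the curve
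\begin{equation}\label{eq:reg}
G^\delta_t=(1-\delta)\,\varphi_\delta*G_t+\delta\sigma_t
\end{equation}
is regular, and $G^\delta\to G$ in $\Cu$ as $\delta\to0$. Let $\mathcal F:\Cu\to[0,\infty]$ be convex, lower semicontinuous, invariant under translations of $\Omega$, and zero at the curve $(\sigma_t)$. Jensen's inequality and semicontinuity give
\begin{equation}\label{eq:jensen}
\mathcal F(G^\delta)\le\mathcal F(G),\qquad\lim_{\delta\to0}\mathcal F(G^\delta)=\mathcal F(G).
\end{equation}
For a regular curve $g$, let $\mathbb X_g$ be the closure of $\{\cD A\}$ in $L^2([0,T]\times\Omega)$, with the equivalent scalar product
$$
(X,X')_g=\frac12\int_0^T\!\!\int_\Omega\tr(XJ_{g\otimes\beta}X')\,\rd x\,\rd t .
$$
By the Riesz theorem, \eqref{eq:dual} is finite if and only if $\zeta(A)=(X,\cD A)_g$ for some $X\in\mathbb X_g$ and all $A$. It then equals $(X,X)_g$, and we say that $X$ \emph{represents} $\zeta$.

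\begin{prop}\label{prop:sym}
Under detailed balance, every $G\in\Cu$ satisfies, in $[0,\infty]$,
\begin{equation}\label{eq:sym}
\cI(G)=\frac{E(G_0)+E(G_T)}2+\frac14\int_0^T\|\p_tG\|^2_{G_t}\rd t+\frac14\int_0^TF(G_t)\,\rd t .
\end{equation}
\end{prop}
\begin{proof}
Here $\cL^*\sigma=0$, so \eqref{eq:jensen} applies to each term of \eqref{eq:sym}. We may therefore assume that $G=g$ is regular. Put $\Psi=\log g-\log\sigma$. Detailed balance gives $\cD\log(\sigma\otimes\beta)=0$, hence $\cD\Psi=\cD\log(g\otimes\beta)$ and $J_{g\otimes\beta}\cD\Psi=\cD(g\otimes\beta)$. Integrating by parts, at each time,
$$
\frac12\int_\Omega\tr\big(\cD A\,J_{g\otimes\beta}\cD\Psi\big)\rd x=-\frac12\int_\Omega\tr\big((g\otimes\beta)\cD^2A\big)\rd x=-\langle g,\cL A\rangle .
$$
Thus $F(g_t)=K(g_t,\Psi_t)$, and $-\cD\Psi\in\mathbb X_g$ represents $\cL^*g$. If $\p_tg$ has no representative, both sides of \eqref{eq:sym} are infinite. If $X$ represents $\p_tg$, then
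$$
\int_0^T\|\p_tg-\cL^*g\|^2_{g_t}\rd t=(X,X)_g+\int_0^TF(g_t)\,\rd t+2(X,\cD\Psi)_g .
$$
For $s<t$ and $A$ independent of time we have $\langle g_t-g_s,A\rangle=(X,\mathbf 1_{[s,t]}\cD A)_g$. By convexity,
$$
\langle g_t-g_s,\Psi_s\rangle\le E(g_t)-E(g_s)\le\langle g_t-g_s,\Psi_t\rangle .
$$
Summing over finer and finer partitions of $[0,T]$ and using the continuity of $\cD\Psi$, we get $(X,\cD\Psi)_g=E(g_T)-E(g_0)$. This gives \eqref{eq:sym}.
\end{proof}

\section{The probability of a quantum history}\label{sec:obs}

In this section $n$ is fixed and $N\to\infty$. We only use that $\cA,\cB$ are algebras, that $\sigma_h,\beta$ are faithful, and that $U$ is a unitary with $U(\cA\otimes\cB)U^*=\cA\otimes\cB$. Constants $C$ may depend on these data but not on $N$.

\subsection{Observers}

A \emph{history} is a sequence $(G_0,\dots,G_n)$ of states of $\cA$. A \emph{chain} with this history is a sequence $(Q_1,\dots,Q_n)$ of states of $\cA\otimes\cB$ such that $Q_k^-=G_{k-1}$ and $Q_k^+=G_k$.

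\begin{defi}[Admissible observer]\label{def:obs}
An \emph{observer} consists, for each $N$, of an algebra $\mathcal M$ (the memory) with an initial state $\mu_0$, of channels $\Lambda_1,\dots,\Lambda_n$ on $\mathcal M\otimes(\cA\otimes\cB)\oN$, and of a measurement on $\mathcal M$ (the readout) with finitely many outcomes, each of which is a history. It is \emph{admissible} if for every chain $(Q_k)$ there are states $\mu_1,\dots,\mu_n$ of $\mathcal M$, depending on $N$, such that
\begin{enumerate}[(a)]
\item $\Lambda_k(\mu_{k-1}\otimes Q_k\oN)\approx\mu_k\otimes Q_k\oN$ for $k=1,\dots,n$;
\item in the state $\mu_n$, the readout converges in probability to the history of the chain.
\end{enumerate}
\end{defi}

These are calibration conditions: on prepared samples the apparatus causes no disturbance and gives the right answer. They involve neither $\sigma_h$, nor $\beta$, nor any entropy.

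In the actual experiment, $N$ particles start independently in the state $\sigma_h$. At each step they are paired with fresh bath units, the observer acts, the pairs collide, and the bath units leave for good. The joint state of the memory and the particles is thus
$$
\Theta_0=\mu_0\otimes\sigma_h\oN,\qquad\Theta_k=\big[\Lambda_k(\Theta_{k-1}\otimes\beta\oN)\big]^+,
$$
where $^+$ is applied to each of the $N$ pairs. (Observing just after the collision amounts to conjugating $\Lambda_k$ by $U\oN$.) The \emph{recorded history} $\widehat G$ is the outcome of the readout in the state $\Theta_n$. It is an ordinary random variable, and $\Prob$ refers to its law.

The \emph{cost} of a sequence of states $Q_1,\dots,Q_n$ of $\cA\otimes\cB$ is
\begin{equation}\label{eq:cost}
S(Q_1^-\|\sigma_h)+\sum_{k=1}^nS(Q_k\|Q_k^-\otimes\beta)
=S(Q_1\|\sigma_h\otimes\beta)+\sum_{k=2}^nS(Q_k\|Q_k^-\otimes\beta).
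\end{equation}
It is finite and continuous, because $S(Q\|Q^-\otimes\beta)=\tr Q\log Q-\tr Q^-\log Q^--\tr Q\log\beta$. Its minimum over the chains with a given history is
\begin{equation}\label{eq:In}
\begin{gathered}
\cI_n(G_0,\dots,G_n)=S(G_0\|\sigma_h)+\sum_{k=1}^nc_h(G_{k-1},G_k),\\
c_h(G,G')=\min\big\{S(Q\|G\otimes\beta):\ Q^-=G,\ Q^+=G'\big\},
\end{gathered}
\end{equation}
with $\min\emptyset=+\infty$. The \emph{typical history}, given by $G_0=\sigma_h$ and $G_k=(G_{k-1}\otimes\beta)^+$, has $\cI_n=0$.

\subsection{The lower bound}

Classically one would glue the $Q_k$ into a process and change measure. This is impossible here: if $UQ_kU^*$ and $Q_{k+1}$ are pure and entangled, no state of a particle and two bath units extends both. We propagate an operator inequality instead.

\begin{prop}\label{prop:lower}
Suppose that condition \textup{(a)} of Definition~\ref{def:obs} holds for a chain $(Q_k)$ with history $(G_k)$. If $a$ exceeds the cost of this chain, there are operators $\widetilde\Theta_n\ge0$ such that
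$$
\Theta_n\ge e^{-Na}\,\widetilde\Theta_n,\qquad\widetilde\Theta_n\approx\mu_n\otimes G_n\oN .
$$
\end{prop}
\begin{proof}
Write $a=a_0+\dots+a_n$ with $a_0>S(G_0\|\sigma_h)$ and $a_k>S(Q_k\|G_{k-1}\otimes\beta)$. We construct by induction $\widetilde\Theta_k\ge0$ with
\begin{equation}\label{eq:ind}
\Theta_k\ge e^{-N(a_0+\dots+a_k)}\,\widetilde\Theta_k,\qquad\widetilde\Theta_k\approx\mu_k\otimes G_k\oN .
\end{equation}
For $k=0$ this is Lemma~\ref{lem:stein}. Assume \eqref{eq:ind} for $k-1$. Lemma~\ref{lem:DR} gives contractions $Z\in\mathcal M\otimes\cA\oN$ such that
$$
\widetilde\Theta_{k-1}\ge Z(\mu_{k-1}\otimes G_{k-1}\oN)Z^*,\qquad
Z(\mu_{k-1}\otimes Q_k\oN)Z^*\approx\mu_{k-1}\otimes Q_k\oN .
$$
The second property uses that $Q_k^-=G_{k-1}$. By Lemma~\ref{lem:stein} there are $\widetilde Q\approx Q_k\oN$ with $0\le\widetilde Q\le e^{Na_k}(G_{k-1}\otimes\beta)\oN$. Since $Z$ does not act on the bath units,
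$$
\widetilde\Theta_{k-1}\otimes\beta\oN\ge Z\big(\mu_{k-1}\otimes(G_{k-1}\otimes\beta)\oN\big)Z^*\ge e^{-Na_k}\,\Xi,
\qquad\Xi:=Z(\mu_{k-1}\otimes\widetilde Q)Z^* .
$$
As $\|Z\|\le1$, we have $\Xi\approx\mu_{k-1}\otimes Q_k\oN$. Set $\widetilde\Theta_k=[\Lambda_k\Xi]^+$. Channels preserve the order and contract the trace norm, so \eqref{eq:ind} follows from (a) and $Q_k^+=G_k$.
\end{proof}

\begin{remark}
The simplest case is a sequence of yes-no questions. Let $\Pi_k\in(\cA\otimes\cB)\oN$ be any projections with $\tr(Q_k\oN\Pi_k)\to1$, and measure $\Pi_k$ at step $k$. Condition (a) holds by \eqref{eq:12}. Hence the probability that all the answers are ``yes'' is at least $e^{-Na}(1-o(1))$.
\end{remark}

\subsection{An optimal observer}

No upper bound can hold for all admissible observers, since one may lie with probability $1/N$. We now build one that adds no fluctuation at the exponential scale.

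Put $\eta=N^{-1/6}$ and, for a state $Q$ of any algebra, $Q^\circ=(1-\eta)Q+\eta I/\tr I$. Note that $(Q^\circ)^\pm=(Q^\pm)^\circ$. For a state $Q$ of $\cA\otimes\cB$ we define
$$
R_1(Q)=\sigma_h\otimes\beta,\qquad R_k(Q)=Q^-\otimes\beta\quad(k\ge2),\qquad s_k(Q)=S(Q\|R_k(Q)).
$$
The functions $s_k$ are continuous, and the cost \eqref{eq:cost} is $\sum_ks_k(Q_k)$.

\begin{lem}\label{lem:instrument}
Fix $k$. There are operators $T_l\in(\cA\otimes\cB)\oN$ with $\sum_lT_l^*T_l\le I$ and states $\widehat Q_l$ of $\cA\otimes\cB$, indexed by a set of size polynomial in $N$, with the following properties.
\begin{enumerate}[(i)]
\item For every state $Q$ there are weights $\pi_l\ge0$ with $\sum_l\pi_l\le1$, such that
$$
\sum_l\big|T_lQ\oN T_l^*-\pi_lQ\oN\big|_1\to0,\qquad\sum_{l:\,|\widehat Q_l-Q|_1\le N^{-1/5}}\pi_l\to1 .
$$
\item Uniformly in $l$,
$$
T_l\,R_k(\widehat Q_l^\circ)\oN\,T_l^*\le e^{-Ns_k(\widehat Q_l)+o(N)}\,(\widehat Q_l^\circ)\oN .
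$$
\end{enumerate}
\end{lem}
\begin{proof}
{\it Step 1: construction.} Let $\sinc y=\int_{-1/2}^{1/2}e^{2\pi\ri\theta y}\rd\theta$. Parseval's identity gives
\begin{equation}\label{eq:sinc}
\sum_{j\in\Z}\sinc^2(y-j)=1,\qquad\sum_{j\in\Z}|\sinc(y-j)-\sinc(y'-j)|^2\le\pi^2|y-y'|^2 .
\end{equation}
Take a Frobenius-orthonormal basis $X_1,\dots,X_p$ of the Hermitian part of $\cA\otimes\cB$. For $l\in\Z^p$ set
$$
M_l=\sinc\big(N^{1/4}\overline{X_p}-l_p\big)\cdots\sinc\big(N^{1/4}\overline{X_1}-l_1\big),
$$
so that $\sum_lM_l^*M_l=I$. Let $\widehat Q_l$ be the state closest to $N^{-1/4}\sum_il_iX_i$ in the Frobenius norm. Abbreviate $R=R_k(\widehat Q_l^\circ)$ and consider the spectral projections
$$
P_l=\mathbf 1\Big\{\overline{\log R}\le\tr\widehat Q_l\log R+\eta\Big\},\qquad
P'_l=\mathbf 1\Big\{\overline{\log\widehat Q_l^\circ}\ge\tr\widehat Q_l\log\widehat Q_l^\circ-\eta\Big\}.
$$
We keep the indices with $\max_i|l_i|\le N$, and for these we put $T_l=P_l'P_lM_l$. Both $R$ and $\widehat Q_l^\circ$ are at least $\eta I/C$, so their logarithms have norm $O(\log N)$.

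{\it Step 2: proof of (i).} Let $\psi=(Q\oN)^{1/2}$, $y_i=N^{1/4}\tr QX_i$, $\alpha_l=\prod_i\sinc(y_i-l_i)$ and $\pi_l=\alpha_l^2$. By \eqref{eq:sinc} and the variance bound,
$$
\sum_{j\in\Z}\big|\sinc(N^{1/4}\overline{X_i}-j)\psi-\sinc(y_i-j)\psi\big|_2^2\le\pi^2N^{-1/2}.
$$
Each map $\phi\mapsto(\sinc(N^{1/4}\overline{X_i}-j)\phi)_j$ is an isometry. Applying the $p$ maps in turn, we get
\begin{equation}\label{eq:gentle}
\Big(\sum_{l\in\Z^p}|M_l\psi-\alpha_l\psi|_2^2\Big)^{1/2}\le p\pi N^{-1/4}.
\end{equation}
Under the probability $(\pi_l)_{l\in\Z^p}$, the event $|l-y|>t$ has probability at most $C/t$. Moreover $|\widehat Q_l-Q|_2\le N^{-1/4}|l-y|$. So the kept indices with $|\widehat Q_l-Q|_1\le N^{-1/5}$ have total weight tending to $1$.

For such $l$, replacing $\widehat Q_l$ by $Q$ in front of the logarithms moves the thresholds of $P_l,P_l'$ by $O(N^{-1/5}\log N)=o(\eta)$. Chebyshev's inequality then gives
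$$
|P_l\psi-\psi|_2^2+|P'_l\psi-\psi|_2^2\le C\frac{\log^2N}{N\eta^2}\to0,
$$
uniformly in these $l$. Together with \eqref{eq:gentle} this yields $\sum_l|T_l\psi-\alpha_l\psi|_2^2\to0$. We conclude by \eqref{eq:12} and the Cauchy-Schwarz inequality.

{\it Step 3: proof of (ii).} By the definition of $\sinc$, $M_l$ is the average over $\theta\in[-\frac12,\frac12]^p$ of $e^{-2\pi\ri\theta\cdot l}v_\theta\oN$, where
$$
v_\theta=e^{2\pi\ri N^{-3/4}\theta_pX_p}\cdots e^{2\pi\ri N^{-3/4}\theta_1X_1}.
$$
We have $\|v_\theta-I\|\le CN^{-3/4}$, hence $v_\theta Rv_\theta^*\le(1+CN^{-3/4}/\eta)R$. Since $M\mapsto MR\oN M^*$ is convex for the operator order,
$$
M_lR\oN M_l^*\le\int(v_\theta Rv_\theta^*)\oN\rd\theta\le e^{o(N)}R\oN .
$$
By the definition of the projections,
$$
P_lR\oN P_l\le e^{N(\tr\widehat Q_l\log R+\eta)}I,\qquad
P'_l\le e^{-N(\tr\widehat Q_l\log\widehat Q_l^\circ-\eta)}(\widehat Q_l^\circ)\oN .
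$$
These three inequalities give (ii) with $\tr\widehat Q_l(\log\widehat Q_l^\circ-\log R)$ in place of $s_k(\widehat Q_l)$. This number equals $s_k(\widehat Q_l^\circ)+O(\eta\log N)$, and $s_k$ is uniformly continuous.
\end{proof}

\begin{theo}[Large deviations in discrete time]\label{th:discrete}
Every admissible observer satisfies, for every open set $O$ of histories,
$$
\liminf_{N\to\infty}\frac1N\log\Prob(\widehat G\in O)\ge-\inf_O\cI_n .
$$
There is an admissible observer which also satisfies, for every closed set $\Sigma$ of histories,
$$
\limsup_{N\to\infty}\frac1N\log\Prob(\widehat G\in\Sigma)\le-\inf_\Sigma\cI_n .
$$
\end{theo}
We call an admissible observer with the second property \emph{optimal}.
\begin{proof}
Take a chain with history in $O$ and a number $a$ larger than its cost. Proposition~\ref{prop:lower} and condition (b) give $\Prob(\widehat G\in O)\ge e^{-Na}(1-o(1))$. This proves the lower bound.

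For the second claim, perform at step $k$ the measurement with the Kraus operators $T_l$ of Lemma~\ref{lem:instrument}, completed by $T_\dagger=(I-\sum_lT_l^*T_l)^{1/2}$. Store the outcome $l_k$ in a separate classical register, and write $\widehat Q_{(k)}=\widehat Q_{l_k}$. A record $(l_1,\dots,l_n)$ is \emph{accepted} if no outcome is $\dagger$ and
\begin{equation}\label{eq:accept}
\big|\widehat Q_{(k-1)}^+-\widehat Q_{(k)}^-\big|_1\le2N^{-1/5},\qquad k=2,\dots,n .
\end{equation}
The readout returns $(\widehat Q_{(1)}^-,\widehat Q_{(1)}^+,\dots,\widehat Q_{(n)}^+)$ for an accepted record, and the typical history otherwise. By Lemma~\ref{lem:instrument}(i), condition (a) holds for every chain, and with probability tending to one all outcomes satisfy $|\widehat Q_{(k)}-Q_k|_1\le N^{-1/5}$. The record is then accepted, so (b) holds too.

Fix an accepted record. Let $\vartheta_k$ be the unnormalized state of the particles after its first $k$ outcomes in the actual experiment:
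$$
\vartheta_0=\sigma_h\oN,\qquad\vartheta_k=\big[T_{l_k}(\vartheta_{k-1}\otimes\beta\oN)T_{l_k}^*\big]^+ .
$$
We claim that, uniformly in the record,
\begin{equation}\label{eq:up}
\vartheta_k\le\exp\Big(-N\sum_{j\le k}s_j(\widehat Q_{(j)})+o(N)\Big)\big((\widehat Q_{(k)}^+)^\circ\big)\oN,\qquad k=1,\dots,n.
\end{equation}
For $k=1$ this is Lemma~\ref{lem:instrument}(ii). For $k\ge2$, \eqref{eq:accept} gives
$$
(\widehat Q_{(k-1)}^+)^\circ\otimes\beta\le(1+CN^{-1/5}/\eta)\,R_k(\widehat Q_{(k)}^\circ).
$$
As $N^{-1/5}/\eta\to0$, the same lemma carries \eqref{eq:up} from $k-1$ to $k$.

The probability of the record is $\tr\vartheta_n$, and there are polynomially many records. If $\Sigma$ contains the typical history there is nothing to prove. Otherwise $\Prob(\widehat G\in\Sigma)\le e^{-Nb_N+o(N)}$, where $b_N\in[0,\infty]$ is the least cost of $(\widehat Q_{(k)})$ over the accepted records with readout in $\Sigma$. By \eqref{eq:accept}, every limit point of such sequences is a chain with history in $\Sigma$. The cost is continuous on a compact set, so $\liminf b_N\ge\inf_\Sigma\cI_n$.
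\end{proof}

\section{$\Gamma$-convergence of the rate functions}\label{sec:gamma}

From now on we identify a history with the curve in $\Cu$ that equals $G_k$ at $t_k$ and is affine in between. We set $\cI_n=+\infty$ on all other curves. The first lemma shows where the logarithmic mean $J$ comes from: it is the second variation of the quantum free energy.

\begin{lem}\label{lem:step}
For all states $G,G'$ of $\cA$ and every test function $A$ on $\Omega$,
$$
\langle G'-G,A\rangle\le c_h(G,G')+h\langle G,\cL A\rangle+hK(G,A)+C_Ah^{3/2},
$$
where $C_A$ is independent of $h,G,G'$ and stays bounded for $A$ bounded in $C^3$.
\end{lem}
\begin{proof}
Let $Q$ be optimal in \eqref{eq:In} and $X=U^*AU-A$, so that $\tr QX=\langle G'-G,A\rangle$. Put $R=G\otimes\beta$. By \eqref{eq:t1} and \eqref{eq:Jbound},
$$
\tr RX=h\langle G,\cL A\rangle+O(h^{3/2}),\qquad\tfrac12\tr(XJ_RX)=hK(G,A)+O(h^{3/2}),\qquad\|X\|=O(\sqrt h).
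$$
The claim follows from Lemma~\ref{lem:gibbs}.
\end{proof}

For the recovery sequences we use \emph{smooth pairs} $(g,Y)$. Here $g$ is a curve in $\Ma$ with a smooth positive-definite density on $[0,T]\times\Omega$, $Y$ is smooth with Hermitian values in $\C^{d\times d}\otimes\cB$, and
\begin{equation}\label{eq:pair}
\p_tg=\cL^*g-\trB\cD Y,\qquad\trB Y=0 .
\end{equation}
We set
$$
\mathcal E(g,Y)=E(g_0)+\frac12\int_0^T\!\!\int_\Omega\tr\big(YJ_{g\otimes\beta}^{-1}Y\big)\,\rd x\,\rd t .
$$

\begin{lem}\label{lem:dense}
If $\cI(G)<\infty$, there are smooth pairs $(g^j,Y^j)$ with $g^j\to G$ in $\Cu$ and $\limsup_j\mathcal E(g^j,Y^j)\le\cI(G)$.
\end{lem}
\begin{proof}
By \eqref{eq:jensen} we may assume that $G=g$ is regular. Let $X\in\mathbb X_g$ represent $\p_tg-\cL^*g$, and put $Y=\frac12J_{g\otimes\beta}X\in L^2$. Then $\trB Y=\frac12J_g\trB(\beta X)=0$ by \eqref{eq:center}. So \eqref{eq:pair} holds weakly, and $\mathcal E(g,Y)=E(g_0)+\frac14(X,X)_g=\cI(g)$.

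The equation has constant coefficients, so $(\varphi_\delta*g,\varphi_\delta*Y)$ also solves it. As $\delta\to0$, $\varphi_\delta*g\to g$ uniformly and $\varphi_\delta*Y\to Y$ in $L^2$, hence $\mathcal E$ converges. Now fix $\delta$ and choose smooth Hermitian $Y'\to Y$ in $L^2$ with $\trB Y'=0$. Then $\varphi_\delta*Y'\to\varphi_\delta*Y$ in $L^2(0,T;C^1(\Omega))$. Let $g'$ be the smooth solution of \eqref{eq:pair} with flux $\varphi_\delta*Y'$ and initial value $\varphi_\delta*g_0$. It has unit mass, and $g'\to\varphi_\delta*g$ uniformly by Duhamel's formula. So $g'$ is eventually positive-definite, and $\mathcal E$ converges again. A diagonal sequence has the required properties.
\end{proof}

\begin{theo}\label{th:gamma}
As $n\to\infty$, $\cI_n$ $\Gamma$-converges to $\cI$ in $\Cu$. For every $a<\infty$ the set $\bigcup_n\{\cI_n\le a\}$ is relatively compact. In particular, $\cI$ has compact sublevel sets.
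\end{theo}
\begin{proof}
{\it Step 1: compactness.} Let $\cI_n(G)\le a$ and $s<t$. Multiply the inequality of Lemma~\ref{lem:step} for the $k$-th step by the fraction of $[t_{k-1},t_k]$ that lies in $[s,t]$, and sum over $k$. Using the test functions $\pm\kappa A$ with $\kappa>0$, we obtain
\begin{equation}\label{eq:equi}
|\langle G_t-G_s,A\rangle|\le\frac a\kappa+C(A,\kappa)(t-s).
\end{equation}
Since $\kappa$ is arbitrary, these curves are equicontinuous. The Arzel\`a-Ascoli theorem applies because $\Ma$ is compact.

{\it Step 2: $\Gamma$-$\liminf$.} Let $G^n\to G$ in $\Cu$, with $\cI_n(G^n)$ finite. The function $f(g)=\tr g(\log g-\log\sigma)-\tr g+1$ is non-negative, convex and superlinear on the positive-semidefinite cone, and $S(G^n_0\|\sigma_h)=\int f(\rd G^n_0/\rd\lambda_h)\,\rd\lambda_h$. Such integrals are jointly lower semicontinuous in the two measures \cite[Thm.~2.34]{AFP}. Hence $\liminf S(G_0^n\|\sigma_h)\ge E(G_0)$.

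Let $A$ be a time-dependent test function, and let $\bar G^n_t=G^n_{t_{k-1}}$ for $t\in[t_{k-1},t_k)$. Apply Lemma~\ref{lem:step} with $A_{t_k}$ at step $k$ and sum by parts:
\begin{multline*}
\sum_kc_h(G^n_{t_{k-1}},G^n_{t_k})\ge\langle G^n_T,A_T\rangle-\langle G^n_0,A_0\rangle\\
-\int_0^T\Big(\langle\bar G^n_t,\p_tA_t+\cL A_t\rangle+K(\bar G^n_t,A_t)\Big)\rd t-O(\sqrt h).
\end{multline*}
We have $\bar G^n_t\to G_t$ for each $t<T$, and $K(\cdot,A_t)$ is bounded and upper semicontinuous. By Fatou's lemma the lower limit of the right-hand side is at least $(\p_tG-\cL^*G)(A)-\int_0^TK(G_t,A_t)\rd t$. The supremum of this over $A$ is the second term of \eqref{eq:I}.

{\it Step 3: $\Gamma$-$\limsup$.} The $\Gamma$-$\limsup$ is lower semicontinuous. By Lemma~\ref{lem:dense} it is therefore enough to find, for each smooth pair $(g,Y)$, histories $G^n\to g$ with $\limsup\cI_n(G^n)\le\mathcal E(g,Y)$.

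We work with densities with respect to $\lambda_h$. Let $g^h_0$ be the restriction of $g_0$ to $\Omega_h$, normalized to unit mass, and define
$$
q_k=g^h_{k-1}\otimes\beta+\sqrt h\,Y_{t_{k-1}},\qquad g^h_k=q_k^+ .
$$
Since $\trB Y=0$, we have $q_k^-=g^h_{k-1}$, and all masses equal one. The map $\Phi(v)=(v\otimes\beta)^+$ is positive, and $\Phi(I)\le(1+Ch)I$ by \eqref{eq:t2}, with $C$ independent of $h$. So $\Phi$ has norm at most $1+Ch$ on Hermitian functions with the supremum norm. By \eqref{eq:t2} and \eqref{eq:pair},
$$
g^h_k-g_{t_k}=\Phi(g^h_{k-1}-g_{t_{k-1}})+O(h^{3/2})\qquad\text{on }\Omega_h .
$$
Hence $\max_k\max_{\Omega_h}\|g^h_k-g_{t_k}\|\to0$. For small $h$ the $q_k$ are thus uniformly positive-definite, and the $Q_k=q_k\lambda_h$ form a chain whose history converges to $g$. The differential of $\log$ at $R$ is $J_R^{-1}$, and $\tr Y=0$. Taylor's formula therefore gives, uniformly in $k$,
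$$
S(Q_k\|Q_k^-\otimes\beta)=\frac h2\int\tr\big(Y_{t_{k-1}}J^{-1}_{g^h_{k-1}\otimes\beta}Y_{t_{k-1}}\big)\rd\lambda_h+O(h^{3/2}).
$$
Also $S(Q_1^-\|\sigma_h)\to E(g_0)$. Summing over $k$, the cost of the chain tends to $\mathcal E(g,Y)$.
\end{proof}

\section{Large deviations and the Schr\"odinger problem}\label{sec:main}

We now choose an admissible observer for each $n$, and regard the recorded history $\widehat G=\widehat G^{n,N}$ as a random element of $\Cu$.

\begin{theo}[Quantum Dawson-G\"artner theorem]\label{th:main}
For any admissible observers and every open $O\subset\Cu$,
$$
\liminf_{n\to\infty}\liminf_{N\to\infty}\frac1N\log\Prob(\widehat G\in O)\ge-\inf_O\cI .
$$
Optimal observers exist, and they satisfy, for every closed $\Sigma\subset\Cu$,
$$
\limsup_{n\to\infty}\limsup_{N\to\infty}\frac1N\log\Prob(\widehat G\in\Sigma)\le-\inf_\Sigma\cI .
$$
\end{theo}
\begin{proof}
Affine interpolation is continuous, so Theorem~\ref{th:discrete} bounds the inner limits by $-\inf_O\cI_n$ and $-\inf_\Sigma\cI_n$. By Theorem~\ref{th:gamma}, recovery sequences give $\limsup_n\inf_O\cI_n\le\inf_O\cI$. Compactness and the $\Gamma$-$\liminf$ inequality give $\liminf_n\inf_\Sigma\cI_n\ge\inf_\Sigma\cI$.
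\end{proof}

\begin{remark}
Under detailed balance and for $E(G_0)<\infty$, Proposition~\ref{prop:sym} shows that
$$
2\big(\cI(G)-E(G_0)\big)=E(G_T)-E(G_0)+\frac12\int_0^T\|\p_tG\|^2_{G_t}\rd t+\frac12\int_0^TF(G_t)\,\rd t .
$$
This is De Giorgi's energy-dissipation functional for $E$ and $W$. The gradient structure of \cite{CM17,MM} is thus the one induced by large deviations in the sense of \cite{MPR}.
\end{remark}

We return to Schr\"odinger's question. Take $T=\eps$ and rescale time to $[0,1]$. Given $G_0,G_1\in\Ma$ and $r\ge0$, let $\Sigma_r$ be the closed set of curves whose endpoints are within distance $r$ of $G_0$ and $G_1$, respectively. For $r>0$ put
$$
p_\eps(r)=\lim_{n\to\infty}\lim_{N\to\infty}\frac1N\log\Prob(\widehat G\in\Sigma_r).
$$
These two limits, and the limit in $\eps$ below, may each be read as a lower or an upper limit.

\begin{theo}\label{th:schro}
Assume detailed balance and let the observers be optimal. Then for all $G_0,G_1\in\Ma$:
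\begin{enumerate}[(i)]
\item The exponential cost of seeing the two endpoints is
$$
-\lim_{r\to0}p_\eps(r)=\frac{E(G_0)+E(G_1)}2+\frac1{2\eps}\,\mathfrak S_\eps(G_0,G_1).
$$
\item If this quantity is finite, Schr\"odinger bridges from $G_0$ to $G_1$ exist. Let $O$ be an open set of curves containing all of them. For every small $r>0$ and then every large $n$, the conditional probability $\Prob(\widehat G\notin O\mid\widehat G\in\Sigma_r)$ tends to zero exponentially fast as $N\to\infty$.
\item The transport distance is given by
$$
W^2(G_0,G_1)=-\lim_{r\to0}\lim_{\eps\to0}4\eps\,p_\eps(r).
$$
\end{enumerate}
\end{theo}
\begin{proof}
After the change of time, \eqref{eq:sym} reads, for a curve $\Gamma\in C([0,1];\Ma)$,
\begin{equation}\label{eq:Ieps}
4\eps\,\cI(\Gamma)=2\eps\big(E(\Gamma_0)+E(\Gamma_1)\big)+\int_0^1\|\p_t\Gamma\|^2_{\Gamma_t}\rd t+\eps^2\int_0^1F(\Gamma_t)\,\rd t .
\end{equation}
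The right-hand side of (i) is therefore $\cI_*:=\inf_{\Sigma_0}\cI$. By Theorem~\ref{th:main},
\begin{equation}\label{eq:sandwich}
\inf_{\Sigma_r}\cI\le-p_\eps(r)\le\inf_{\operatorname{int}\Sigma_r}\cI\le\cI_* .
\end{equation}
Since $\cI$ has compact sublevel sets, $\inf_{\Sigma_r}\cI\to\cI_*$ as $r\to0$. This proves (i).

If $\cI_*<\infty$, it is attained, precisely at the bridges. By compactness again, $\inf_{\Sigma_r\setminus O}\cI$ tends to $\inf_{\Sigma_0\setminus O}\cI$, which is larger than $\cI_*$. So there is $\kappa>0$ with $\inf_{\Sigma_r\setminus O}\cI\ge\cI_*+3\kappa$ for all small $r$. For such $r$, large $n$ and then large $N$, Theorem~\ref{th:main} gives
$$
\Prob(\widehat G\in\Sigma_r\setminus O)\le e^{-N(\cI_*+2\kappa)},\qquad\Prob(\widehat G\in\Sigma_r)\ge e^{-N(\cI_*+\kappa)} .
$$
This proves (ii).

For (iii), let $\Gamma\in\Sigma_0$ and $r>0$. For small $\delta$ the regular curve $\Gamma^\delta$ of \eqref{eq:reg} lies in the interior of $\Sigma_r$, and $E$ and $F$ are bounded along it. By \eqref{eq:Ieps}, \eqref{eq:sandwich} and \eqref{eq:jensen},
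$$
\limsup_{\eps\to0}\big(-4\eps\,p_\eps(r)\big)\le\int_0^1\|\p_t\Gamma^\delta\|^2_{\Gamma^\delta_t}\rd t\le\int_0^1\|\p_t\Gamma\|^2_{\Gamma_t}\rd t .
$$
So this upper limit is at most $W^2(G_0,G_1)$. Conversely, $-4\eps\,p_\eps(r)$ is at least the infimum of the kinetic action over $\Sigma_r$. The kinetic action is lower semicontinuous, and its sublevel sets satisfy \eqref{eq:equi}, as one sees by testing \eqref{eq:dual} with approximations of $\pm\frac\kappa2\mathbf 1_{[s,t]}A$. These sets are therefore compact, and the infimum tends to $W^2(G_0,G_1)$ as $r\to0$.
\end{proof}

\begin{remark}
Suppose that the $V_j$ have no nontrivial common invariant subspace. Then the quantity in (i) is finite whenever $E(G_0),E(G_1)<\infty$: follow the heat flow for a short time from each end, and join the two resulting smooth positive-definite densities by a segment.

If moreover $m=0$, the bridge is unique. On faithful states $F(G)=-\tr(\cL^*G)(\log G-\log\sigma)$ is convex and real-analytic. It equals $-2\sum_je^{-\omega_j/2}\tr(V_jGV_j^*\log G)+O(1)$, so it tends to $+\infty$ at the singular states. It is therefore affine on no segment, and the Schr\"odinger action is strictly convex where finite.
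\end{remark}

\begin{remark}[Markov chains]
Let $m=0$, let $\sigma$ be diagonal, and let $q_{xy}$ be jump rates on $\{1,\dots,d\}$ with $\sigma_xq_{xy}=\sigma_yq_{yx}$. Apply Proposition~\ref{prop:CM} to $V_{xy}=(q_{xy}q_{yx}/4)^{1/4}e_ye_x^*$. For diagonal $G$ and $A$ one finds
$$
K(G,A)=\frac12\sum_{x\ne y}\frac{q_{xy}G_x-q_{yx}G_y}{\log(q_{xy}G_x)-\log(q_{yx}G_y)}\,(A_x-A_y)^2 ,
$$
the quotient being extended by continuity. By invariance under diagonal unitaries, only diagonal $A$ matter in \eqref{eq:dual} along diagonal curves. On such curves $\cI$ is thus the quadratic action of the discrete transport metric of \cite{Maas,Mie}. That metric describes the fluctuations of a Markov chain whose jumps are driven by a quantum heat bath.
\end{remark}

\begin{remark}[Cold baths]\label{rk:cold}
Without detailed balance the generator does not determine the rate function. Let $m=0$, $H=\sqrt2\,V\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ with $V$ Hermitian, and $\beta_0=\operatorname{diag}(1-\nu,\nu)$. Then $\cL=-[V,[V,\cdot]]$ for every $\nu\in(0,1)$. With $X=\ri[V,A]$, however,
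$$
K(G,A)=\int_0^1\big(\nu^s(1-\nu)^{1-s}+\nu^{1-s}(1-\nu)^s\big)\tr(XG^sXG^{1-s})\,\rd s .
$$
For $\nu=\frac12$ this is the Carlen-Maas form. As $\nu\to0$, $K(G,A)\log(1/\nu)\to2\tr(GX^2)$ for faithful $G$. This limit is the anticommutator mobility used in \cite{CGT} and, with $X=A$, in the Hellinger metric of \cite{MV}.
\end{remark}

\appendix
\section{Some technical lemmas}\label{sec:app}

The three lemmas below are known, and we include the short proofs. The first is a form of the converse part of the quantum Stein lemma, cf. \cite{ON,BS}.

\begin{lem}\label{lem:stein}
Let $Q,R$ be states and $S(Q\|R)<a<\infty$. There are operators $\widetilde Q\approx Q\oN$ with $0\le\widetilde Q\le e^{Na}R\oN$.
\end{lem}
\begin{proof}
Let $2\kappa=a-S(Q\|R)$, and consider the spectral projections
$$
P=\mathbf 1\big\{Q\oN\le e^{N(\tr Q\log Q+\kappa)}\big\},\qquad P'=\mathbf 1\big\{R\oN\ge e^{N(\tr Q\log R-\kappa)}\big\}.
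$$
By the law of large numbers both have probability tending to $1$ in the state $Q\oN$. Hence $\widetilde Q:=P'PQ\oN PP'\approx Q\oN$ by \eqref{eq:12}. Moreover $\widetilde Q\le e^{N(\tr Q\log Q+\kappa)}P'\le e^{Na}R\oN$.
\end{proof}

\begin{lem}[Datta-Renner \cite{DR}]\label{lem:DR}
Let $\Theta$ be a state, $\widetilde\Theta\ge0$ and $|\Theta-\widetilde\Theta|_1\le\delta$. There is $Z$ in the same algebra with $\|Z\|\le1$ and $Z\Theta Z^*\le\widetilde\Theta$, such that
$$
|Z\Xi Z^*-\Xi|_1\le2\sqrt{2\delta}
$$
for every state $\Xi$ of a tensor product algebra whose first marginal is $\Theta$.
\end{lem}
\begin{proof}
Put $B=\widetilde\Theta+(\Theta-\widetilde\Theta)_+$ and $Z=\widetilde\Theta^{1/2}B^{-1/2}$, the inverse being taken on the range of $B$. From $B\ge\widetilde\Theta$ we get $\|Z\|\le1$. From $B\ge\Theta$ we get $Z\Theta Z^*\le ZBZ^*=\widetilde\Theta$. The operator $D=I-\frac12(Z+Z^*)$ is non-negative and $B^{1/2}\ge\widetilde\Theta^{1/2}$, so
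$$
\tr\Theta D\le\tr BD=\tr B-\tr\big(\widetilde\Theta^{1/2}B^{1/2}\big)\le\tr B-\tr\widetilde\Theta\le\delta .
$$
Thus $|Z\Xi^{1/2}-\Xi^{1/2}|_2^2\le2\tr\Theta D\le2\delta$, and \eqref{eq:12} concludes.
\end{proof}

\begin{lem}\label{lem:gibbs}
For states $Q,R$ and Hermitian $X$,
$$
\tr QX\le S(Q\|R)+\tr RX+\tfrac12\tr(XJ_RX)+\|X\|^3e^{\|X\|}.
$$
\end{lem}
\begin{proof}
Let $R$ be faithful. The Gibbs variational principle gives
$$
\tr QX-S(Q\|R)\le\log\tr e^{\log R+X}\le\tr e^{\log R+X}-1 .
$$
Expand the exponential in a Dyson series. The $j$-th term is the integral of $\tr(R^{s_0}XR^{s_1}\cdots XR^{s_j})$ over the simplex $s_0+\dots+s_j=1$, of volume $1/j!$. By H\"older's inequality it is at most $\|X\|^j/j!$ in absolute value. The terms $j=0,1,2$ equal $1$, $\tr RX$ and $\frac12\tr(XJ_RX)$, which proves the claim.

For general $R$, apply this to $R_\delta=(1-\delta)R+\delta I/\tr I$. Since $S(Q\|R_\delta)\le S(Q\|R)-\log(1-\delta)$, we can let $\delta\to0$.
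\end{proof}

\end{document}
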